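\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Joint spectra of intermediate Diophantine exponents\\ and walks in finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{classic}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\underline\delta}
\newcommand{\ud}{\overline\delta}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

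\begin{document}
\maketitle

\begin{abstract}
For an arbitrary number of linear forms in an arbitrary number of variables, we describe the joint spectrum of all the regular and uniform intermediate Diophantine exponents, together with the Hausdorff and packing dimensions of the level sets. The spectrum is compact and the dimensions are upper semicontinuous. Up to an error $O(1/N)$, the spectrum and the regions under the graphs of the dimensions are given by the closed walks in an explicit graph of size polynomial in $N$. The main tool is a shadowing theorem in parametric geometry of numbers.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $d=m+n\geq3$. We are interested in approximate integer solutions to the system
\begin{equation}\label{eq:system}
\Theta\mathbf x=\mathbf y,\qquad \mathbf x\in\R^m,\quad\mathbf y\in\R^n.
\end{equation}
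For a vector or a matrix, $|\cdot|$ stands for the largest absolute value of its entries.

\begin{definition}
Let $1\leq p\leq d$. Consider the inequalities $|\mathbf x|\leq t$, $|\Theta\mathbf x-\mathbf y|\leq t^{-\gamma}$. The \emph{regular exponent} $\beta_p$ is the supremum of those $\gamma$ for which they have $p$ linearly independent integer solutions for an unbounded set of $t>0$. Asking the same for all large $t$ gives the \emph{uniform exponent} $\alpha_p$.
\end{definition}

These are the intermediate exponents of the first type from O.~German's paper \cite{german}. The same paper defines exponents of the second type, $\gb_p$ and $\ga_p$, $1\leq p\leq d-1$. They measure approximation to the space of solutions of \eqref{eq:system} by $p$-dimensional rational subspaces.

Every transference theorem, from Khintchine's and Dyson's to the chains of inequalities in \cite{german}, is a restriction on the tuple of these $4d-2$ numbers. The problem behind all such theorems is to find the set of tuples that actually occur, which is called the \emph{joint spectrum}. Its metric counterpart is to find the dimension of the set of matrices with a given tuple. We solve both problems to any prescribed accuracy, for all $m$ and $n$.

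The answer is an approximation theorem with an explicit error. We do not give a finite list of inequalities defining the spectrum, nor a procedure deciding whether a given point lies exactly in it. Dimensions are approximated in the sense of the regions under their graphs, which at an individual point gives convergence from above only.

In Section \ref{sec:minima} we express the exponents through successive minima. Section \ref{sec:known} surveys earlier work, and Section \ref{sec:results} contains our results. In Sections \ref{sec:templates}, \ref{sec:approx} and \ref{sec:realization} we pass from matrices to walks in a graph, from walks to approximate templates, and from those back to matrices. The Theorems are deduced in Section \ref{sec:proofs}.

\section{Diophantine exponents in terms of successive minima}\label{sec:minima}

Set $\kappa=d/n$ and
\[
u(\Theta)=\begin{pmatrix}E_m&0\\-\Theta&E_n\end{pmatrix},\qquad
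a_s=\begin{pmatrix}e^{-s}E_m&0\\0&e^{ms/n}E_n\end{pmatrix}.
\]
Let $\lambda_p(s)$ be the $p$-th successive minimum of the lattice $a_su(\Theta)\Z^d$ in the sup-norm. Set
\[
\xi_p(s)=\frac1\kappa\Big(1+\frac{\ln\lambda_p(s)}s\Big),\qquad \xi=(\xi_1,\ldots,\xi_d).
\]
Consider the following $2d-1$ functions of $x\in\R^d$:
\begin{equation}\label{eq:functionals}
x_p\quad(1\leq p\leq d),\qquad x_1+\ldots+x_p-\max(0,p-m)\quad(1\leq p\leq d-1).
\end{equation}
Denote by $\e(\Theta)\in[0,1]^{4d-2}$ the tuple of their lower and upper limits along $\xi(s)$ as $s\to\infty$. By \cite[Section 7]{german}, the lower limits equal $(1+\beta_p)^{-1}$ and $(1+\gb_p)^{-1}$, and the upper ones equal $(1+\alpha_p)^{-1}$ and $(1+\ga_p)^{-1}$. Thus $\e(\Theta)$ records all the exponents, infinite values included.

For $1\leq p\leq d-1$ we call $x_{p+1}-x_p$ the \emph{$p$-th gap} of $x$.

\begin{definition}
A matrix $\Theta$ is \emph{proper} if each gap of $\xi(s)$ has lower limit $0$. It is \emph{generic} if its entries are algebraically independent over $\Q$.
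\end{definition}

The following observation goes back to W.~Schmidt and L.~Summerer \cite{ss}.

\begin{proposition}\label{prop:proper}
Generic matrices are proper.
\end{proposition}

\begin{proof}
Suppose the $p$-th gap has a positive lower limit. Then for large $s$ the first $p$ minima are attained in one and the same rational $p$-dimensional subspace $V$. By Minkowski's second theorem, the covolume of $a_su(\Theta)(V\cap\Z^d)$ tends to zero. For generic $\Theta$, however, the projection of $u(\Theta)V$ to the last $n$ coordinates has dimension $k=\min(p,n)$. So this covolume is $\gg e^{(\kappa k-p)s}$, and $\kappa k>p$.
\end{proof}

\section{Known results on spectra}\label{sec:known}

\subsection{One form or one variable}

For $d=3$ M.~Laurent \cite{laurent} found the joint spectrum of the four classical exponents. For $\min(m,n)=1$ D.~Roy \cite{roy15} proved that the combinatorial model of Schmidt and Summerer describes the successive minima exactly, up to bounded factors. This gave the spectrum of the regular exponents of the second type \cite{roy16}. Pairs consisting of a regular and a uniform exponent are treated in \cite{mm} and \cite{rcr}.

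The work closest to ours is \cite{roy17}. There Roy proved, still for $\min(m,n)=1$, that the spectra are compact and connected and that self-similar systems give dense subsets of them. He also showed that they are semialgebraic for $d=3$.

\subsection{Arbitrary systems}

T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski \cite{dfsu} extended the model to all $m$, $n$. Their variational principle expresses dimensions as suprema over an infinite-dimensional space of \emph{templates}. It was carried over to general diagonal flows by O.~Solan \cite{solan}. These suprema have been evaluated in particular problems, see \cite{dfsu} and the recent paper \cite{mirzadeh}. The principle itself gives no procedure for evaluating them, nor for finding which exponents templates can have.

\section{Main results}\label{sec:results}

Let $\cM(\e)$ be the set of proper matrices with $\e(\Theta)=\e$. Set
\[
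\cS=\{\e\mid\cM(\e)\neq\varnothing\},\qquad
\cS^H=\{(\e,z)\mid\e\in\cS,\ 0\leq z\leq\dim_H\cM(\e)\},
\]
and define $\cS^P$ in the same way with the packing dimension.

\begin{theorem}\label{t:compact}
The sets $\cS$, $\cS^H$, $\cS^P$ are compact. In particular, $\dim_H\cM(\e)$ and $\dim_P\cM(\e)$ are upper semicontinuous on $\cS$. For each $\e\in\cS$ the generic matrices in $\cM(\e)$ form a non-empty set with the same Hausdorff and packing dimensions as $\cM(\e)$.
\end{theorem}

Hence all the irrationality conditions lying between ``generic'' and ``proper'' lead to the same spectrum and the same dimensions.

Now we define the graphs. Partial sums of vectors $x$, $y$, $w$ are denoted by capital letters, so that $X_p=x_1+\ldots+x_p$, $X_0=0$. Set
\[
\iota(y)=Y_1+\ldots+Y_d-\frac{n(n+1)}2.
\]

\begin{definition}\label{def:graph}
Let $N\geq24d^2$ be an integer. The vertices of the directed graph $\Gamma_N$ are the triples $(x,y,z)\in\R^d\times\R^d\times\R$ with all coordinates in $N^{-2}\Z$, such that
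\[
-1\leq x_1\leq\ldots\leq x_d\leq2,\qquad 0\leq y_i\leq1,\qquad X_d=Y_d=n,\qquad0\leq z\leq mn.
\]
An index $p$, $1\leq p\leq d-1$, is \emph{wide} at this vertex if $x_{p+1}-x_p>3/N$, and \emph{narrow} otherwise. There is an edge from $(x,y,z)$ to $(x',y',z')$ if
\begin{equation}\label{eq:E1}
|x'-x|\leq2/N,\qquad (N+1)z'-Nz\leq\iota(y)+2/N,
\end{equation}
and for each $p$ that is wide at $(x,y,z)$
\begin{equation}\label{eq:E2}
|(N+1)X'_p-NX_p-Y_p|\leq3d/N,\qquad\lceil Y_p\rceil\leq Y'_p.
\end{equation}
\end{definition}

Call a closed walk $c$ of positive length \emph{proper} if each $p$ is narrow at some vertex of $c$. Let $\e(c)$ be the tuple of the minima and maxima of the functions \eqref{eq:functionals} over the vertices of $c$. Let $\underline z(c)$ and $\overline z(c)$ be the minimum and the maximum of $z$ over these vertices. Set
\[
\cS_N=\bigcup_c\{\e(c)\},\qquad
\cS_N^H=\bigcup_c\{\e(c)\}\times[0,\underline z(c)],\qquad
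\cS_N^P=\bigcup_c\{\e(c)\}\times[0,\overline z(c)],
\]
where $c$ runs through the proper closed walks in $\Gamma_N$.

\begin{theorem}\label{t:graph}
For each $N\geq24d^2$ the Hausdorff distances, in the sup-norm, between $\cS$ and $\cS_N$, between $\cS^H$ and $\cS^H_N$, and between $\cS^P$ and $\cS^P_N$ do not exceed $10d^4/N$.
\end{theorem}

\begin{corollary}
There is an algorithm which, given $m$, $n$ and $\eps>0$, finds $\cS$, $\cS^H$, $\cS^P$ within Hausdorff distance $\eps$. For fixed $m$, $n$ its running time is polynomial in $1/\eps$.
\end{corollary}

\begin{proof}
The number of vertices of $\Gamma_N$ and the number of candidates for $(\e(c),\underline z(c),\overline z(c))$ are polynomial in $N$. Given a candidate, delete the vertices that violate the bounds it prescribes. The candidate occurs if and only if some strongly connected component of the remaining graph has an edge, attains all these bounds, and contains for each $p$ a vertex at which $p$ is narrow.
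\end{proof}

\begin{corollary}
Let $F$ be a computable continuous function on $\R^{4d-2}$. The largest constant $C$ such that $F(\e(\Theta))\geq C$ for all proper $\Theta$ is computable, and is attained at a generic matrix. If the strict inequality $F(\e(\Theta))>0$ holds for all proper $\Theta$, it can be proved by a finite computation in one of the graphs $\Gamma_N$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:compact}, $C=\min_\cS F$. By Theorem \ref{t:graph}, $\min_{\cS_N}F\to C$ at a computable rate.
\end{proof}

\section{Templates and walks}\label{sec:templates}

We recall the results of \cite[Section 4]{dfsu}. In that paper the roles of $m$ and $n$ are interchanged, and a template $f$ from there corresponds to our $P_i(s)=(f_i(ms)+s)/\kappa$. We also add a common constant to the $f_i$ to make their sum zero.

For a map $P=(P_1,\ldots,P_d)$ write $G_p=P_1+\ldots+P_p$, $G_0=0$. A \emph{signature} is a vector $w\in\{0,1\}^d$ with exactly $n$ ones. For a signature we have
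\[
\iota(w)=\#\{(i,l)\mid i<l,\ w_i=1,\ w_l=0\}.
\]
The \emph{blocks} of a vector with non-decreasing coordinates are the maximal sets of indices on which it is constant.

\begin{definition}
A \emph{template} is a continuous piecewise linear map $P:[0,\infty)\to\R^d$ such that $P_1\leq\ldots\leq P_d$, $G_d(s)=ns$, $0\leq P_i'\leq1$, and $G_p$ is convex with integer slopes on each interval where $P_p<P_{p+1}$.
\end{definition}

The tuple $\e(P)$ and properness of $P$ are defined as for matrices, with $P(s)/s$ in place of $\xi(s)$. Away from the break points, let $w(s)$ be the signature for which $W_p(s)=G_p'(s)$ whenever $P_p(s)<P_{p+1}(s)$, and in which ones precede zeros within each block of $P(s)$. Set
\[
\Delta(s)=\frac1s\int_0^s\iota(w(t))\,dt,\qquad
\ld(P)=\liminf_{s\to\infty}\Delta(s),\qquad\ud(P)=\limsup_{s\to\infty}\Delta(s).
\]

\begin{classic}[\cite{dfsu}]
For each $\Theta$ there is a template $P$ such that $s\xi(s)-P(s)$ is bounded. Let $\mathcal F$ be a Borel family of continuous maps $[0,\infty)\to\R^d$, closed under bounded perturbations. Then the set of $\Theta$ for which $s\xi(s)$ belongs to $\mathcal F$ has Hausdorff dimension $\sup\ld(P)$ and packing dimension $\sup\ud(P)$, the suprema being taken over the templates in $\mathcal F$.
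\end{classic}

We shall need walks that move from one graph to the next.

\begin{definition}
An \emph{infinite walk} is a sequence of vertices $v_j=(x^{(j)},y^{(j)},z_j)$ of graphs $\Gamma_{N_j}$, $j\geq0$, such that $N_{j+1}\in\{N_j,N_j+1\}$ and each pair $v_j$, $v_{j+1}$ satisfies \eqref{eq:E1}, \eqref{eq:E2} with $N=N_j$. It is \emph{proper} if each $p$ is narrow at infinitely many $v_j$. Its \emph{times} are $s_0=1$, $s_{j+1}=(1+1/N_j)s_j$.
\end{definition}

Let $P$ be a template and let $s$ be large. Define the \emph{$N$-sample of $P$ at $s$} as follows. Take the vector $P(s)/s$ and the mean value of $w$ over $[s,s+s/N]$. In both of them round all the partial sums down to $N^{-2}\Z$, and then sort the coordinates of the first one. This gives $x$ and $y$. Rounding $\Delta(s)$ down gives $z$. The triple $(x,y,z)$ is a vertex of $\Gamma_N$, and $|x-P(s)/s|\leq N^{-2}$.

\begin{lemma}\label{l:sample}
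Let $s$ be large and let $s'=s+s/N$. Let $(x,y,z)$ be the $N$-sample of $P$ at $s$, and let $(x',y',z')$ be its $N$-sample or its $(N+1)$-sample at $s'$. Then \eqref{eq:E1} and \eqref{eq:E2} hold. For $t\in[s,s']$ we have
\begin{equation}\label{eq:sample}
|P(t)/t-x|\leq2/N,\qquad|\Delta(t)-z|\leq d^2/N.
\end{equation}
If for some such $t$ the $p$-th gap of $P(t)/t$ is at most $1/N$, then $p$ is narrow at $(x,y,z)$.
\end{lemma}

\begin{proof}
The slopes of $P_i$ lie in $[0,1]$, so $|P(t)/t-P(s)/s|\leq1/N$ for large $s$. Also $|\Delta(t)-\Delta(s)|\leq mn/N$. This gives \eqref{eq:sample} and the first part of \eqref{eq:E1}. The number $(N+1)\Delta(s')-N\Delta(s)$ is the mean value of $\iota(w)$ over $[s,s']$. Since $\iota$ is affine, the second part of \eqref{eq:E1} follows, rounding contributing at most $1/N+d/N^2$.

The gaps of $P$ are $1$-Lipschitz, which implies the last statement. For the same reason, if $p$ is wide, then $P_p<P_{p+1}$ on $[s,s'+s'/N]$. On this interval $W_p=G_p'$ is integer-valued and non-decreasing. Hence some integer separates its mean values before and after $s'$. Rounding preserves this, so $\lceil Y_p\rceil\leq Y_p'$. Finally, the mean value of $W_p$ over $[s,s']$ equals $(N+1)G_p(s')/s'-NG_p(s)/s$, and rounding changes this relation by at most $((2N+1)d+1)/N^2\leq3d/N$.
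\end{proof}

\section{Walks and approximate templates}\label{sec:approx}

A walk obeys the rules for templates only approximately, and the errors it accumulates by time $s$ are proportional to $s$. So we need a notion of template in which slopes may be slightly wrong.

\begin{definition}
An \emph{approximate template} consists of
\begin{itemize}
\item intervals $I_j=[t_j,t_{j+1}]$, $j\geq0$, $t_0>0$, of lengths $\ell_j\to\infty$;
\item signatures $w^{(j)}$ and numbers $\eps_j\leq1/8$ with $\ell_j\leq\eps_jt_j$;
\item a continuous map $P:[t_0,\infty)\to\R^d$, affine on each $I_j$, with $P_1\leq\ldots\leq P_d$ and $G_d(s)=ns$.
\end{itemize}
For each $p=1,\ldots,d-1$ we require the following.
\begin{enumerate}
\item[(A1)] If $P_p<P_{p+1}$ inside $I_j$, then $|G_p'-W_p^{(j)}|\leq\eps_j$ there.
\item[(A2)] If $P_p(t_{j+1})<P_{p+1}(t_{j+1})$, then $W_p^{(j)}\leq W_p^{(j+1)}$.
\item[(A3)] $P_p(t_j)=P_{p+1}(t_j)$ for infinitely many $j$.
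\end{enumerate}
The \emph{error} of $P$ is $\limsup\eps_j$. We define $\Delta$, $\ld$, $\ud$ as before, taking $w=w^{(j)}$ on $I_j$ and integrating from $t_0$.
\end{definition}

In the next proof small gaps are closed by adding a concave function of $p$ and passing to the convex minorant. This device is borrowed from \cite{dfsu}.

\begin{lemma}\label{l:walk}
There is a function $T(N)$, depending only on $m$ and $n$, with the following property. Consider a proper infinite walk with $s_j\geq T(N_j)$ for all large $j$, and set $N_\infty=\lim N_j\leq\infty$. Then there is an approximate template $P$ with error $3d^2/N_\infty$, such that for $s\in[s_j,s_{j+1}]$
\[
|P(s)/s-x^{(j)}|\leq\frac{3d^2+2}{N_j},\qquad
\Delta(s)\geq z_j-\frac{mn+2}{N_\infty}-o(1).
\]
\end{lemma}

\begin{proof}
Set $h_j=s_{j+1}-s_j=s_j/N_j$. Let $G_p^\circ(s)$ and $\rho(s)$ be the piecewise linear functions taking at $s_j$ the values $s_jX_p^{(j)}$ and $5h_j$. Since $h_{j+1}$ equals $h_j$ or $(1+1/N_j)h_j$, on $[s_j,s_{j+1}]$ we have
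\[
5h_j\leq\rho\leq6h_j,\qquad0\leq\rho'\leq5/N_j.
\]
For $s\in[s_j,s_{j+1})$ define $w(s)$ by
\[
W_p(s)=\Big\lfloor Y_p^{(j)}+\frac{s-s_j}{h_j}\Big\rfloor.
\]
This is a signature. On this interval $W_p$ is non-decreasing, starts at $\lfloor Y_p^{(j)}\rfloor$, ends at $\lceil Y_p^{(j)}\rceil$, and has mean value $Y_p^{(j)}$. Set
\[
\widetilde G_p(s)=G_p^\circ(s)+\int_{s_j}^s\big(W_p(t)-Y_p^{(j)}\big)\,dt+p(d-p)\rho(s).
\]
The integral vanishes at $s_{j+1}$ and does not exceed $h_j/4$ in absolute value. In particular, $\widetilde G_p$ is continuous. For each $s$ let $p\mapsto G_p(s)$ be the greatest convex minorant of $p\mapsto\widetilde G_p(s)$, $0\leq p\leq d$. Set $P_p=G_p-G_{p-1}$.

The sequence $G_p^\circ$ is convex and does not exceed $\widetilde G_p$. Therefore
\[
G_p^\circ\leq G_p\leq\widetilde G_p\leq G_p^\circ+2d^2h_j,
\]
which together with \eqref{eq:E1} gives the estimate for $P(s)/s$.

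Suppose $p$ is narrow at $v_j$. By \eqref{eq:E1}, on $[s_j,s_{j+1}]$ the second difference of $G^\circ$ at $p$ is at most $8h_j$. That of $\widetilde G$ is then at most $8h_j+h_j-10h_j<0$. So $P_p=P_{p+1}$ on the whole of $[s_j,s_{j+1}]$, and we get (A3).

Consequently, if $P_p(s)<P_{p+1}(s)$ for some $s\in[s_j,s_{j+1}]$, then $p$ is wide at $v_j$. Moreover, $G_p=\widetilde G_p$ near $s$. The slope of $G_p^\circ$ is $(N_j+1)X_p^{(j+1)}-N_jX_p^{(j)}$, so \eqref{eq:E2} gives
\[
|G_p'-W_p|\leq\frac{3d}{N_j}+\frac{5d^2}{4N_j}\leq\frac{3d^2}{N_j}\leq\frac18.
\]
This is (A1). Condition (A2) is clear inside $[s_j,s_{j+1}]$. At $s_{j+1}$ it follows from the second part of \eqref{eq:E2}.

Cut $[s_j,s_{j+1}]$ into finitely many intervals on which $P$ is affine and $w$ is constant. Up to homothety this partition depends only on $N_j$, $N_{j+1}$, $v_j$, $v_{j+1}$. Hence its intervals have lengths at least $c(N_j)s_j$, where $0<c(N)\leq1$. With $T(N)=N/c(N)$ these lengths tend to infinity. They do not exceed $s_j/N_j$, so we have an approximate template.

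Finally, by \eqref{eq:E1},
\[
s_{j+1}z_{j+1}-s_jz_j\leq\int_{s_j}^{s_{j+1}}\iota(w(t))\,dt+\frac{2h_j}{N_j}.
\]
Summation gives $\Delta(s_j)\geq z_j-2/N_\infty-o(1)$, and on $[s_j,s_{j+1}]$ the function $\Delta$ changes by at most $mn/N_j$.
\end{proof}

\section{Shadowing of approximate templates}\label{sec:realization}

The following statement is the core of the paper.

\begin{proposition}\label{prop:shadow}
Let $P$ be an approximate template with error $\eps$. Then there is a non-empty Borel set $\cX$ of generic matrices, each of which satisfies
\begin{equation}\label{eq:shadow}
\limsup_{s\to\infty}|\xi(s)-P(s)/s|\leq2\eps,
\end{equation}
such that $\dim_H\cX\geq(1-9\eps)\ld(P)$ and $\dim_P\cX\geq(1-9\eps)\ud(P)$.
\end{proposition}

We realize each piece of $P$ by an orbit of a slightly perturbed flow. Then we join the pieces by a contraction argument, as in the shadowing lemma of Anosov and Bowen. Condition (A2) supplies the transversality needed at the joints. For exact templates, realization theorems are proved in \cite{roy15}, \cite{dfsu}, \cite{solan}.

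\begin{proof}
Set $D(s)=\diag(e^{\kappa P_i(s)-s})$, so that $\det D(s)=1$. Let $H$ be the group of invertible matrices whose lower left $n\times m$ corner is zero. For $t\geq0$ the conjugation $b\mapsto a_tba_{-t}$ does not increase the entries of $b\in H$.

Let $Q_j$ be the group of real matrices that are block upper triangular with respect to the blocks of $P$ inside $I_j$ and have diagonal blocks of determinant $1$. Let $Q_j^*$ be the analogous group for the blocks of $P(t_{j+1})$. It contains $Q_j$ and $Q_{j+1}$. Let $\pi_j$ be a permutation matrix that takes the coordinates with $w_i^{(j)}=1$ to the last $n$ places.

We use a non-decreasing sequence of large integers $\nu_j\to\infty$. Finitely many quantities below are bounded in terms of $d$ and $\nu_{j+1}$ alone. We denote by $M_j$ a common bound for them, non-decreasing in $j$. Let $\nu_j$ grow so slowly that
\begin{equation}\label{eq:slow}
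\ln M_j=o\big(\min\nolimits_{i\geq j-1}\ell_i\big).
\end{equation}
Discarding finitely many intervals, we may also assume that $4M_j^2e^{-\kappa\ell_j/2}\leq1$ for all $j$.

\medskip\noindent\emph{Step 1: the pieces.}
For $0\leq t\leq\ell_j$ set $\tilde a_j(t)=c_j(t)a_t$. Here $c_j(t)$ is the positive diagonal matrix determined by two conditions: $\pi_j^{-1}c_j(t)\pi_j$ is scalar on each block, and
\[
\pi_j^{-1}\tilde a_j(t)\pi_j\,D(t_j)D(t_j+t)^{-1}\in Q_j.
\]
On a block $\{p+1,\ldots,q\}$ the logarithm of this scalar is
\[
\kappa t\,\frac{(G_q'-W_q^{(j)})-(G_p'-W_p^{(j)})}{q-p}.
\]
By (A1) its absolute value is at most $2\kappa\eps_jt$. Hence
\begin{equation}\label{eq:contract}
\tilde a_j(t)^{-1}u(Z)\tilde a_j(t)=u(Z^*),
\end{equation}
where each entry of $Z^*$ is the corresponding entry of $Z$ times a factor between $e^{-\kappa(1+4\eps_j)t}$ and $e^{-\kappa(1-4\eps_j)t}$.

The matrices $A$ with $\pi_j^{-1}u(A)\pi_j\in Q_j$ form a coordinate subspace of dimension at least $\iota(w^{(j)})$. Each diagonal block of $\pi_j^{-1}u(A)\pi_j$ involves its own submatrix of $A$, possibly an empty one. By Schmidt's theorem \cite{schmidt}, badly approximable matrices of any size have full Hausdorff dimension. So for each size the unit cube contains a compact set of uniformly badly approximable matrices of codimension less than $1/\nu_j$. We take the submatrices from these compact sets, and the remaining free entries of $A$ from $[0,1]$. Among such $A$ choose a largest set $\cA_j$ whose points are at mutual distances at least
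\[
\sigma_j=4M_je^{-\kappa(1-4\eps_j)\ell_j}.
\]
Lower box dimension is not less than Hausdorff dimension, so by \eqref{eq:slow}
\begin{equation}\label{eq:count}
\ln\#\cA_j\geq\kappa\ell_j\big((1-4\eps_j)\iota(w^{(j)})-o(1)\big).
\end{equation}

For $A_j\in\cA_j$ set $g_j=u(A_j)\pi_jD(t_j)$. We claim that
\begin{equation}\label{eq:piece}
\tilde a_j(t)g_j=\pi_j\,r_j(t)\,D(t_j+t)\,\gamma_j(t),
\end{equation}
where $\gamma_j(t)\in\SL_d(\Z)$, and $r_j(t)\in Q_j$ is bounded in terms of $d$ and $\nu_j$.

Indeed, $\pi_j^{-1}\tilde a_j(t)g_jD(t_j+t)^{-1}$ lies in $Q_j$. By Dani's correspondence \cite{dani}, its diagonal blocks generate lattices from a compact set depending only on $\nu_j$. We may multiply it on the right by $D\gamma D^{-1}$, where $D=D(t_j+t)$ and $\gamma\in Q_j$ is integral. Block diagonal $\gamma$ make the diagonal blocks bounded. The entries of $D\gamma D^{-1}$ above these blocks range over progressions with steps $e^{\kappa(P_i-P_l)}\leq1$, so column operations then make the remaining entries bounded. This proves \eqref{eq:piece}.

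We write $\tilde a_j$, $r_j$, $\gamma_j$ for the values at $t=\ell_j$. The last two depend only on $A_j$.

\medskip\noindent\emph{Step 2: the joints.}
For $q\in Q_j^*$ consider the lower right $n\times n$ minor of $\pi_{j+1}q\pi_j^{-1}$. Up to sign, it is the minor of $q$ whose rows $i_1<\ldots<i_n$ are the places of the ones in $w^{(j+1)}$ and whose columns $l_1<\ldots<l_n$ are the places of the ones in $w^{(j)}$. By (A2), for each $k$ the block of $i_k$ does not come after the block of $l_k$. So this minor is not identically zero on block upper triangular matrices. Scaling columns, we see that it is not identically zero on $Q_j^*$.

There is a surjective map $q:\R^L\to Q_j^*$, with $L$ depending only on $d$, such that $q(\zeta)$ is a product of $L$ elementary unipotent matrices from $Q_j^*$. Their off-diagonal entries are the coordinates of $\zeta$ and occupy fixed positions. If the entry in each position $(i,l)$ is a multiple of $e^{\kappa(P_i-P_l)(t_{j+1})}\leq1$, then
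\[
\gamma_j^*(\zeta)=D(t_{j+1})^{-1}q(\zeta)D(t_{j+1})\in\SL_d(\Z).
\]
For each coordinate fix $\nu_j$ such multiples in $[0,2\nu_j]$ at mutual distances at least $1$. We obtain a grid of $\nu_j^L$ points. Set
\[
F_j=\pi_{j+1}q(\zeta)r_j^{-1}\pi_j^{-1},
\]
and let $\Phi(\zeta)$ be the lower right $n\times n$ minor of $u(A_{j+1})F_j$.

The polynomial $\Phi$ is affine in each variable. It is non-zero, since $\pi_{j+1}^{-1}u(A_{j+1})\pi_{j+1}$ and $r_j$ belong to $Q_j^*$. These two matrices range over compact sets, so some coefficient of $\Phi$ has absolute value at least $c=c(d,\nu_{j+1})>0$.

If an affine function of one variable has a coefficient of absolute value at least $c$, then its absolute value is at least $c/(8\nu_j)$ at all but one of our $\nu_j$ points. Substituting the variables one by one, we find that $|\Phi|\geq c(8\nu_j)^{-L}$ outside a proportion $L/\nu_j\leq1/2$ of the grid. Call the grid points satisfying this inequality \emph{admissible}.

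Now choose all the $A_j\in\cA_j$ independently and uniformly. Given these, choose admissible points $\zeta_j$ independently and uniformly. By \eqref{eq:piece},
\begin{equation}\label{eq:joint}
u(A_{j+1})F_j\tilde a_jg_j=g_{j+1}\gamma_j^*\gamma_j,\qquad\gamma_j^*=\gamma_j^*(\zeta_j).
\end{equation}

\medskip\noindent\emph{Step 3: the matrix $\Theta$.}
By admissibility, for $|Z|\leq1/M_j$ there is a unique factorization
\begin{equation}\label{eq:factor}
u(A_{j+1}+Z)F_j=b_j(Z)\,u(\varphi_j(Z)),\qquad b_j(Z)\in H.
\end{equation}
Here $|b_j^{\pm1}|$, $|\varphi_j|$ and the Lipschitz constant of $\varphi_j$ are at most $M_j$. Compose $\varphi_j$ with the map $Z\mapsto Z^*$ from \eqref{eq:contract}, taken at $t=\ell_j$. The composition is $\frac12$-Lipschitz and takes the ball $|Z|\leq1/M_j$ into the ball $|Z|\leq1/M_{j-1}$. Hence there is a unique sequence $Z_j$ in these balls such that
\[
u(Z_j)=\tilde a_j^{-1}u(\varphi_j(Z_{j+1}))\tilde a_j.
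\]
The matrix $Z_j$ depends only on the $A_i$, $\zeta_i$ with $i\geq j$, and does so continuously. Also $|Z_j|\leq\sigma_j/4$. With $b_j=b_j(Z_{j+1})$, equation \eqref{eq:joint} turns into
\begin{equation}\label{eq:orbit}
u(Z_{j+1})g_{j+1}\gamma_j^*\gamma_j=b_j\tilde a_j\,u(Z_j)g_j.
\end{equation}
Set $D_0=\pi_0D(t_0)\pi_0^{-1}$, and define $\Theta$ by $u(\Theta)=D_0^{-1}u(A_0+Z_0)D_0$. Then $u(Z_0)g_0=D_0u(\Theta)\pi_0$.

Let $s=t_j+t\in I_j$. Iterating \eqref{eq:orbit} and moving all the factors $a_{\ell_i}$, $a_t$ to the right, we get
\[
\tilde a_j(t)u(Z_j)g_j\Z^d=B(s)\,a_su(\Theta)\Z^d.
\]
The matrix $B(s)$ is a product of a constant diagonal matrix, of $c_j(t)$, and of conjugates of the matrices $b_ic_i(\ell_i)\in H$, $i<j$, by elements $a_\tau$ with $\tau\geq0$. By \eqref{eq:slow},
\[
\ln|B(s)^{\pm1}|\leq(2\kappa\eps+o(1))s.
\]
By \eqref{eq:contract}, $\tilde a_j(t)u(Z_j)\tilde a_j(t)^{-1}=u(Z)$ with $|Z|\leq M_j$. So by \eqref{eq:piece} the successive minima of $\tilde a_j(t)u(Z_j)g_j\Z^d$ are $e^{\kappa P_p(s)-s+o(s)}$. This proves \eqref{eq:shadow} for every outcome of the random choice.

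\medskip\noindent\emph{Step 4: almost surely $\Theta$ is generic.}
Identify $H\backslash\mathrm{GL}_d$ with a Grassmannian by taking the span of the last $n$ rows. It suffices to show that the point $Hu(\Theta)\pi_0$ lies in a given hypersurface with probability zero. By \eqref{eq:orbit}, for each $J$ this point equals
\begin{equation}\label{eq:point}
Hu(Z_J)g_J\,\gamma_{J-1}^*\gamma_{J-1}\cdots\gamma_0^*\gamma_0.
\end{equation}
Set $k=(mn+1)(d-1)$. By (A3) there are arbitrarily large indices $j_1>\ldots>j_k$ such that $Q_{j_i}^*$ contains the group $\SL_2$ acting on the coordinates $p_i$, $p_i+1$, where $p_i$ runs cyclically through $1,\ldots,d-1$. Take $J>j_1$ and fix all the random choices except $\zeta_{j_1},\ldots,\zeta_{j_k}$. Then \eqref{eq:point} takes the form
\begin{equation}\label{eq:word}
\omega\,\gamma_{j_1}^*(\zeta_{j_1})\,\eta_1\cdots\gamma_{j_k}^*(\zeta_{j_k})\,\eta_k
\end{equation}
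with a fixed point $\omega$ and fixed invertible matrices $\eta_i$.

As the $\zeta_{j_i}$ range over $\R^L$, these points are Zariski dense. To see this, let $V_1$ be the Zariski closure of $\omega Q_{j_1}^*$, and let $V_{i+1}$ be that of $V_i\eta_iQ_{j_{i+1}}^*$. Each $V_i$ is irreducible and invariant under the upper unipotent group. So it is a Schubert variety, and is invariant under the upper triangular group $\mathcal B$. The closure of $\mathcal B\eta_i\mathcal B$ contains the identity, whence $V_i\subseteq V_{i+1}$. At most $mn$ of these inclusions are strict. Therefore $V_i$ is constant during one full cycle of the $p_i$. It is then invariant under $\SL_d$, and coincides with the Grassmannian.

Thus the equation of the hypersurface, evaluated at \eqref{eq:word}, is a non-zero polynomial in $kL$ variables, of degree bounded independently of the indices $j_i$. The $\zeta_{j_i}$ are conditionally independent, and each is uniform on at least half of its grid. By the Schwartz--Zippel lemma, the polynomial vanishes with probability $O(1/\nu_{j_k})$. It remains to let $j_k\to\infty$.

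\medskip\noindent\emph{Step 5: dimension.}
Let $\mu$ be the distribution of $\Theta$, and let $\cX$ be the set of generic matrices in its support. By Step 4, $\mu(\cX)=1$. Every point of the support is an outcome of the construction, so it satisfies \eqref{eq:shadow}.

Consider two outcomes with the same $\zeta_0,\ldots,\zeta_{j-1}$ but with different tuples $(A_0,\ldots,A_{j-1})$. Mark the second one with primes. If $i$ is the first index with $A_i\neq A_i'$, then
\[
|(A_i+Z_i)-(A_i'+Z_i')|\geq\sigma_i/2\geq e^{-\kappa\ell_i}.
\]
For $l<i$ we have $F_l=F_l'$, so \eqref{eq:factor} gives
\[
u(A_{l+1}+Z_{l+1}-A_{l+1}'-Z_{l+1}')=b_l\,u(\varphi_l-\varphi_l')\,(b_l')^{-1},
\]
where $\varphi_l=\varphi_l(Z_{l+1})$, and similarly for $\varphi_l'$. Comparing the lower left corners and applying \eqref{eq:contract}, we get
\[
|Z_l-Z_l'|\geq(dM_l)^{-2}e^{-\kappa(1+4\eps_l)\ell_l}\,|A_{l+1}+Z_{l+1}-A_{l+1}'-Z_{l+1}'|.
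\]
Fix $\eta$ with $\eps<\eta<1/4$ and set $R_j=e^{-\kappa(1+4\eta)t_j}$. The last two estimates show that $|\Theta-\Theta'|>2R_j$ if $j$ is large.

Hence at most $\prod_{i<j}\nu_i^L=e^{o(t_j)}$ tuples $(A_0,\ldots,A_{j-1})$ can lead to a matrix in a given ball of radius $R_j$. By \eqref{eq:count}, the $\mu$-measure of such a ball is at most
\[
\exp\Big(-\kappa t_j\big((1-4\eta)\Delta(t_j)-o(1)\big)\Big).
\]
For large $j$ we have $t_{j+1}\leq(1+\eta)t_j$. Also
\[
\frac{1-4\eta}{(1+4\eta)(1+\eta)}\geq1-9\eta.
\]
So the lower and upper local dimensions of $\mu$ are everywhere at least $(1-9\eta)\ld(P)$ and $(1-9\eta)\ud(P)$, respectively. These numbers bound from below the Hausdorff and the packing dimension of any Borel set of positive measure \cite[Chapter 2]{falconer}. Letting $\eta\to\eps$ completes the proof.
\end{proof}

For an infinite walk $v$ let $\e(v)$ be the tuple of the lower and upper limits of the functions \eqref{eq:functionals} along $x^{(j)}$.

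\begin{corollary}\label{cor:walk}
Let $v$ be a walk as in Lemma \ref{l:walk}, and set $\delta=10d^4/N_\infty$. Then there is a non-empty set $\cX$ of generic matrices such that $|\e(\Theta)-\e(v)|\leq\delta$ for each $\Theta\in\cX$, and
\[
\dim_H\cX\geq\liminf z_j-\delta,\qquad\dim_P\cX\geq\limsup z_j-\delta.
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:shadow} to the approximate template given by Lemma \ref{l:walk}. The loss in the exponents is at most $d(9d^2+2)/N_\infty$. The loss in the dimensions is at most $(27d^2mn+mn+2)/N_\infty$, and $mn\leq d^2/4$.
\end{proof}

\section{Proof of Theorems \ref{t:compact}, \ref{t:graph}}\label{sec:proofs}

By Theorem A, for each $\e\in\cS$ there are proper templates $P$ with $\e(P)=\e$, and
\begin{equation}\label{eq:variational}
\dim_H\cM(\e)=\sup\ld(P),\qquad\dim_P\cM(\e)=\sup\ud(P),
\end{equation}
the suprema being taken over all such templates.

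To prove compactness we join long stretches of different templates, as Roy did in \cite{roy17} for his systems.

\begin{lemma}\label{l:limit}
Let $P^{(i)}$ be proper templates with $\e(P^{(i)})\to\e$. Then the generic matrices in $\cM(\e)$ form a non-empty set. Its Hausdorff dimension is at least $\liminf\ld(P^{(i)})$, and its packing dimension is at least $\liminf\ud(P^{(i)})$.
\end{lemma}

\begin{proof}
For a template $P$ let $R_N(P)$ be the set of vertices of $\Gamma_N$ that occur as its $N$-samples at arbitrarily large times. All sufficiently late $N$-samples lie in $R_N(P)$. For each $N$ there are finitely many possibilities for this set. So, passing to a subsequence and renumbering, we may assume that
\[
R_N(P^{(i)})=R_N(P^{(N)})\quad\text{whenever }i\geq N\geq24d^2.
\]

We build an infinite walk in stages. Stage $N$ consists of consecutive $N$-samples of $P^{(N)}$, taken at times forming a geometric progression with ratio $1+1/N$. It ends at a vertex of $R_N(P^{(N)})=R_N(P^{(N+1)})$. This vertex is the $N$-sample of $P^{(N+1)}$ at some time $s$, which may be taken as large as we please. Stage $N+1$ starts with the $(N+1)$-sample of $P^{(N+1)}$ at $s+s/N$. By Lemma \ref{l:sample} the result is an infinite walk.

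Start each stage late enough and make it long enough. Then by Lemma \ref{l:sample}:
\begin{itemize}
\item the minima and maxima of the functions \eqref{eq:functionals} over stage $N$ differ from $\e(P^{(N)})$ by $O(1/N)$;
\item the minimum and the maximum of $z$ over this stage differ from $\ld(P^{(N)})$ and $\ud(P^{(N)})$ by $O(1/N)$;
\item each $p$ is narrow at some vertex of this stage;
\item by the end of this stage the time of the walk exceeds $T(N+1)$.
\end{itemize}
It remains to apply Corollary \ref{cor:walk} with $N_\infty=\infty$, and Proposition \ref{prop:proper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
The statement on generic matrices follows from \eqref{eq:variational} and Lemma \ref{l:limit} applied to constant sequences.

Let $(\e_i,z_i)\in\cS^H$ tend to $(\e,z)$. By \eqref{eq:variational} there are proper templates $P^{(i)}$ with $\e(P^{(i)})=\e_i$ and $\ld(P^{(i)})\geq z_i-1/i$. Lemma \ref{l:limit} gives $(\e,z)\in\cS^H$. So the bounded set $\cS^H$ is closed. The same argument applies to $\cS^P$, and $\cS$ is the projection of either set.
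\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Set $\delta=10d^4/N$. Let $P$ be a proper template. Its $N$-samples at the times $(1+1/N)^j$, with $j$ large, form a walk in $\Gamma_N$. There is a closed walk $c$ that passes through exactly those vertices which are visited infinitely often. By Lemma \ref{l:sample}, $c$ is proper and
\[
|\e(c)-\e(P)|\leq2d/N,\qquad\underline z(c)\geq\ld(P)-d^2/N,\qquad\overline z(c)\geq\ud(P)-d^2/N.
\]
In view of \eqref{eq:variational}, each point of $\cS^H$ is within $\delta$ of $\cS^H_N$, and each point of $\cS^P$ is within $\delta$ of $\cS_N^P$.

Conversely, let $c$ be a proper closed walk in $\Gamma_N$. Repeat it indefinitely and apply Corollary \ref{cor:walk}. We find that the set of proper matrices with $|\e(\Theta)-\e(c)|\leq\delta$ is non-empty and has Hausdorff dimension at least $\underline z(c)-\delta$. By Theorem A there are proper templates $P^{(i)}$ with
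\[
|\e(P^{(i)})-\e(c)|\leq\delta,\qquad\ld(P^{(i)})\geq\underline z(c)-\delta-1/i.
\]
Passing to a subsequence and applying Lemma \ref{l:limit}, we get a point $\e\in\cS$ with $|\e-\e(c)|\leq\delta$ and $\dim_H\cM(\e)\geq\underline z(c)-\delta$. Thus each point of $\cS_N^H$ is within $\delta$ of $\cS^H$. The packing dimension is treated in the same way, with $\overline z$ and $\ud$. The statement for $\cS$ follows by projection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dani} S.~G.~Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{dfsu} T.~Das, L.~Fishman, D.~Simmons, M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024), 109435.

\bibitem{falconer} K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

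\bibitem{german} O.~N.~German, \emph{Intermediate Diophantine exponents and parametric geometry of numbers}, Acta Arith. \textbf{154} (2012), 79--101.

\bibitem{laurent} M.~Laurent, \emph{Exponents of Diophantine approximation in dimension two}, Canad. J. Math. \textbf{61} (2009), 165--189.

\bibitem{mm} A.~Marnat, N.~G.~Moshchevitin, \emph{An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation}, Mathematika \textbf{66} (2020), 818--854.

\bibitem{mirzadeh} S.~Mirzadeh, \emph{Exact dimensions for $k$-singularity and arbitrary windows of successive minima}, arXiv:2611.30847.

\bibitem{rcr} M.~Rivard-Cooke, D.~Roy, \emph{Best versus uniform Diophantine approximation}, arXiv:2504.03106.

\bibitem{roy15} D.~Roy, \emph{On Schmidt and Summerer parametric geometry of numbers}, Ann. of Math. \textbf{182} (2015), 739--786.

\bibitem{roy16} D.~Roy, \emph{Spectrum of the exponents of best rational approximation}, Math. Z. \textbf{283} (2016), 143--155.

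\bibitem{roy17} D.~Roy, \emph{On the topology of Diophantine approximation spectra}, Compos. Math. \textbf{153} (2017), 1512--1546.

\bibitem{schmidt} W.~M.~Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory \textbf{1} (1969), 139--154.

\bibitem{ss} W.~M.~Schmidt, L.~Summerer, \emph{Parametric geometry of numbers and applications}, Acta Arith. \textbf{140} (2009), 67--91.

\bibitem{solan} O.~N.~Solan, \emph{Parametric geometry of numbers with general flow}, arXiv:2106.01707.

\end{thebibliography}

\end{document}
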